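# Relativistic Kinetic Theory: What the Current Density and the Stress-Energy Tensor Determine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current density $J$ and the stress-energy tensor $T$ of a neutral collisionless gas are divergence-free, and $T$ obeys the standard energy conditions. We sharpen this result in two directions. First, we give necessary and sufficient conditions for a pair $(J,T)$ at an event to come from a distribution function. Next, we show that on a Baire-generic smooth spacetime of any dimension, either $J$ or the trace of $T$, given on an arbitrarily small open set, determines the whole distribution function over that set. Finally, we prove the same for generic smooth solutions of the Einstein-Vlasov system in four dimensions, so that the metric determines the matter. No symmetry or smallness is assumed, and uniqueness holds among all nonnegative measures with locally bounded momenta.

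## 1. Introduction

Since the work of Jüttner and Synge, a relativistic gas has been described by a distribution function $f$ on the mass shell. Its macroscopic behaviour is expressed through two moments, the current density $J$ and the stress-energy tensor $T$. Ehlers [1] presented the covariant theory, and Sarbach and Zannias [2] derived it in any dimension from the Hamiltonian structure of phase space. They show that $J$ is future-directed timelike, that $T$ satisfies the weak, strong and dominant energy conditions, and that both are divergence-free for a neutral collisionless gas. This leaves open which pairs $(J,T)$ occur, and how much of $f$ they determine.

The first question goes back to the inequalities of Taub [3] and Ehlers [1]. Boccelli and McDonald [4] included heat flux and anisotropic pressure, and obtained necessary conditions from the positivity of a moment matrix.

The second question is the kinetic analogue of Rainich's problem [5] of recovering the electromagnetic field from the metric. A negative answer seems likely, since $f$ depends on $2d$ free variables in $d$ space dimensions, while its moments depend on only $d+1$. Indeed, uniqueness fails in Friedmann spacetimes [6]; see [7] for static spheres. The related uniqueness theorems known to us recover the metric from responses to many controlled sources [8, 9], or recover an external potential from the density when the initial distribution is given [10].

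Theorem 1 below replaces the energy conditions by necessary and sufficient ones. Theorems 2 and 3 show that, despite the counting argument, the answer to the second question is generically positive, both for a test gas and for a self-gravitating gas. Theorem 3 is our main result. The idea is that a small, rapid oscillation of the metric with timelike wave vector imprints the momentum distribution on the moments. When Einstein's equations must hold, we produce this oscillation by letting two gravitational waves collide.

Several tools are borrowed. The proof of Theorem 1 uses a rank-one decomposition in the spirit of Sturm and Zhang [11]. We also use high-frequency expansions of Einstein's equations [12, 13], oscillation-centre transformations [14, 15] and colliding plane waves [16]. Probing by nonlinear wave interactions is the idea of [8].

Throughout, $(M,g)$ is a smooth time-oriented Lorentzian manifold of dimension $1+d\ge2$ and signature $(-,+,\dots,+)$. The particles are neutral and have mass $m>0$. Momenta are covectors, and dots and traces refer to $g$. We put
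$$H_g=\tfrac12\,p\cdot p,\qquad \{F,F'\}=\partial_xF\,\partial_pF'-\partial_pF\,\partial_xF',\qquad L_gF=\{F,H_g\},$$
and drop the subscript for the unperturbed metric. For a covector $k$ we write $k\cdot\partial_p=k_\mu\,\partial/\partial p_\mu$. The invariant volume elements of the future mass shell and of its fibres $P_x^+$ are $\Omega$ and $\pi_x$.

## 2. Current density and stress-energy tensor at an event

In this section we fix an event $x$. A nonnegative measure $\sigma$ on $P_x^+$ with finite second moments, such as $\sigma=f\pi_x$, defines
$$J=\int p\,d\sigma,\qquad T=\int p\otimes p\,d\sigma .$$
Its total mass is $-\operatorname{tr}T/m^2$. For an arbitrary covector $J$ and symmetric tensor $T$ we therefore set
$$\nu:=-\frac{\operatorname{tr}T}{m^2},\qquad D:=T-\frac{J\otimes J}{\nu}\quad(\nu>0).$$

**Theorem 1.** *Let $(J,T)\neq(0,0)$.*

*(i) The pair comes from a nonnegative measure if and only if $\nu>0$, $J$ is future-directed timelike, $D$ is positive semidefinite, and either $\operatorname{tr}D>0$ or $D=0$.*

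*(ii) It comes from a smooth $f\ge0$ of compact support if and only if $\nu>0$, $J$ is future-directed timelike, $D$ is positive definite, and $\operatorname{tr}D>0$.*

*Proof.* (i) We may normalize $\nu=1$. Given $\sigma$, its mean $J$ is future-directed timelike, and $D=\int(p-J)\otimes(p-J)\,d\sigma$ is positive semidefinite. Moreover,
$$\operatorname{tr}D=-m^2-J\cdot J=\iint(-p\cdot p'-m^2)\,d\sigma(p)\,d\sigma(p').$$
The integrand is positive for $p\ne p'$. Hence $\operatorname{tr}D>0$ unless $\sigma$ is a point mass, in which case $D=0$.

Conversely, if $D=0$ then $J\in P_x^+$, and we take the point mass at $J$. Otherwise let $\delta=\operatorname{tr}D>0$ and write $D=\sum_j u_j\otimes u_j$. An orthogonal substitution among the $u_j$ makes the matrix $(u_i\cdot u_j)$ diagonal. Then every $u=\sum_j\pm u_j$ has $u\cdot u=\delta$, and the average of $u\otimes u$ over all signs is $D$. For each such $u$,
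$$(J+\tau u)\cdot(J+\tau u)+m^2=\delta\tau^2+2\tau\,J\cdot u-\delta$$
has roots $\tau_-<0<\tau_+$ with $\tau_+\tau_-=-1$. The covector $J+\tau u$ stays timelike between the roots, so $J+\tau_\pm u\in P_x^+$. The probability measure on these two points with mean $J$ has covariance $u\otimes u$. Averaging over the signs gives $\sigma$.

(ii) Let $\mathcal M$ be the set of pairs in (i), and $\mathcal M_0$ the subset coming from smooth $f$ of compact support. The set $\mathcal M_0$ is convex, and it is dense in $\mathcal M$ by smoothing the point masses.

A quadratic polynomial that vanishes on an open part of $P_x^+$ is a constant multiple of $p\cdot p+m^2$. Hence the functions $p_\mu$ and $p_\mu p_\nu$, $\mu\le\nu$, are linearly independent there. Multiplying $f$ by one plus a small combination of them shows that $\mathcal M_0$ is open.

An open convex set is the interior of its closure, so $\mathcal M_0$ is the interior of $\mathcal M$. It thus contains all pairs satisfying the strict inequalities. These are also necessary, because no open part of $P_x^+$ lies in a hyperplane. ∎

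**Remark.** In the rest frame of $J$, with rest mass density $\rho$, energy density $e$, heat flux $\mathbf q$ and pressure tensor $\Pi$, the conditions in (ii) read
$$\Pi>0,\qquad 0<e-\operatorname{tr}\Pi<\rho,\qquad (e-\operatorname{tr}\Pi)\,(e-\mathbf q\cdot\Pi^{-1}\mathbf q)>\rho^2 .$$
In non-strict form, the middle condition appears in [1, 2] and the last one in [4]. The theorem shows that together they are sufficient. They imply $T>0$ and $\operatorname{tr}T<0$, from which the energy conditions follow as in [2].

## 3. Liouville fields and generic metrics

We now regard $J$ and $T$ as fields, and prepare the three lemmas common to both uniqueness proofs.

Let $t$ be a smooth function on $M$. Let $\mathcal G$ be the set of smooth Lorentzian metrics for which $dt$ is timelike, with $t$ increasing to the future. We use the topology of $C^\infty$ convergence on compact sets. Then $\mathcal G$ is a countable intersection of open subsets of a Fréchet space, so it is completely metrizable. In such a space every *residual* set, that is, one containing a countable intersection of dense open sets, is dense.

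A *Liouville field* on an open set $U\subset M$ is a signed Radon measure $\mu$ on $T^*U$ such that:

- $\mu$ is supported on the future mass shell, with bounded momenta over compact subsets of $U$;
- $\int L_gF\,d\mu=0$ for all $F\in C_c^\infty(T^*U)$.

Examples are $f\Omega$ with $L_gf=0$ and locally bounded momenta, dust, and finitely many particles. The moments of $\mu$ are measures on $U$. Consider the condition
$$\int\chi(x)\,(\alpha^\mu p_\mu)^l\,d\mu=0\quad\text{for all }\chi\in C_c^\infty(U)\text{ and all vector fields }\alpha. \tag{1}$$
It says that $\operatorname{tr}T=0$ if $l=0$, and that $J=0$ if $l=1$.

Fix an auxiliary Riemannian norm $|p|$ and a countable base of relatively compact open sets. For $U$ in this base, $N\in\mathbb N$ and $l\in\{0,1\}$, let $\mathcal N(g)$ be the set of Liouville fields on $U$ which satisfy (1), are supported in $|p|\le N$, and have total variation at most $N$. For $F\in C_c(T^*U)$ put
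$$[F]_g:=\max_{\mu\in\mathcal N(g)}\Big|\int F\,d\mu\Big| .$$

**Lemma 1.** *Let $X$ be completely metrizable and let $y\mapsto g_y\in\mathcal G$ be continuous. There is a residual set of points of $X$, called regular, at which $y\mapsto[F]_{g_y}$ is continuous for all $U,N,l$ and $F$.*

*Proof.* The measures supported in $|p|\le N$ with total variation at most $N$ form a compact metrizable space in the vague topology. The remaining conditions defining $\mathcal N(g)$ are (1) and the vanishing of the integrals of
$$F\,(2H_g+m^2),\qquad F\min(0,L_gt),\qquad L_gF$$
for all test functions $F$. They are closed jointly in $(g,\mu)$. Hence the maximum exists, and $[F]_{g_y}$ is upper semicontinuous in $y$.

By Baire's theorem, a semicontinuous function is continuous on a residual set. Intersect these sets over all $(U,N,l)$ and a countable uniformly dense family of $F$. The bound $|[F]_g-[F']_g|\le N\sup|F-F'|$ then covers all $F$. ∎

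At an event $x_*$ fix an orthonormal frame. For a unit vector $\mathbf n\in\mathbb R^d$ and $s>0$ define the covectors
$$k_1=(1,\mathbf n),\qquad k_2=s(1,-\mathbf n),\qquad k=k_1+k_2,$$
and set
$$\omega_j=k_j\cdot p,\qquad \omega=k\cdot p,\qquad \kappa=k_1\cdot k_2=-2s.$$
Thus $k_1,k_2$ are null and $k$ is timelike. We call a function *inessential* if it is a Laurent polynomial in $s$ whose coefficients are smooth in the future timelike covector $p$. For example, $1/\omega_1$, $1/\omega_2$ and $1/\kappa$ are inessential, but $1/\omega$ is not.

**Lemma 2.** *Let $\mu\in\mathcal N(g)$, let $O\subset U$ be open, and fix integers $b,j$ and a constant $C_0\ne0$. Suppose that for every $x_*\in O$, every $\mathbf n$ and all small $s>0$ there is a continuous function $R$ with the following properties. First, $\int\chi R\,d\mu=0$ for all smooth $\chi(x)$ supported sufficiently near $x_*$. Second,*
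$$R=C_0\,s^j\;k\cdot\partial_p\Big(\frac{\omega_1^b}{\omega}\Big)+\text{inessential}\qquad\text{on }P^+_{x_*}\cap\{|p|\le N\}. \tag{2}$$
*Then $\mu$ vanishes over $O$.*

*Proof.* Let $\bar\mu$ be the projection of $|\mu|$ to $U$. Disintegrate $\mu=\int\mu_x\,d\bar\mu(x)$, where $\mu_x$ has total variation one. Apply Besicovitch's differentiation theorem to a countable dense family of continuous functions. For $\bar\mu$-almost every $x_*$ and every continuous $F$, it gives
$$\frac1{\bar\mu(B)}\int_{x\in B}F\,d\mu\longrightarrow\int F\,d\mu_{x_*}$$
as the coordinate ball $B$ shrinks to its centre $x_*$. At such a point of $O$ we have $\int R\,d\mu_{x_*}=0$ for all $\mathbf n$ and all small $s$.

Put $v^i=p^i/p^0$ and $z=(1-\mathbf n\cdot v)/(1+\mathbf n\cdot v)$, so that $\omega=\omega_1(1+sz)$. Since $k\cdot\partial_p\omega_1=\kappa$ and $k\cdot\partial_p\omega=2\kappa$,
$$k\cdot\partial_p\Big(\frac{\omega_1^b}{\omega}\Big)=\kappa\,\omega_1^{b-2}\sum_{q\ge0}(b-2q-2)(-sz)^q .$$
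The inessential term contains only finitely many powers of $s$. Therefore $\int\omega_1^{b-2}z^q\,d\mu_{x_*}=0$ for all large $q$.

The variable $z$ ranges in a compact subset of $(0,\infty)$, and $\omega_1=p^0(1+\mathbf n\cdot v)$. By the Weierstrass theorem,
$$\int(p^0)^{b-2}\,F(\mathbf n\cdot v)\,d\mu_{x_*}=0$$
for all continuous $F$ and all $\mathbf n$. Hence the Fourier transform in $v$ of $(p^0)^{b-2}\mu_{x_*}$ vanishes, and $\mu_{x_*}=0$. This contradicts the normalization, so $\bar\mu(O)=0$. ∎

**Lemma 3.** *Let $\psi$ be a smooth real function on $M$ with $L\psi\ne0$ on a compact set $\mathcal C\subset T^*M$. Let $a$ be smooth and supported in $\mathcal C$, and let $j,j'\ge0$ be integers.*

*(i) There is a polynomial $b=a/(i\lambda L\psi)+O(\lambda^{-2})$ in $1/\lambda$, with smooth coefficients supported in $\operatorname{supp}a$, such that $L(e^{i\lambda\psi}b)=e^{i\lambda\psi}a+O(\lambda^{-j'})$.*

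*(ii) Let $\mu$ have total variation at most $N$ and be invariant under the Hamiltonian $H+\Delta$ near $\mathcal C$. If $\eta=\|\Delta\|_{C^{j+1}(\mathcal C)}$ is small enough, then*
$$\Big|\int e^{i\lambda\psi}a\,d\mu\Big|\le C\,(\lambda^{-j'}+\eta\,\lambda^{-j}),$$
*with $C$ independent of $\lambda\ge1$, $\Delta$ and $\mu$.*

*Proof.* For (i), solve $i\lambda(L\psi)b+Lb=a$ recursively. For (ii), let $L'=L+\{\cdot,\Delta\}$. Invariance and (i) give
$$\int e^{i\lambda\psi}a\,d\mu=-\int\{e^{i\lambda\psi}b,\Delta\}\,d\mu+O(\lambda^{-j'}).$$
The bracket equals $e^{i\lambda\psi}a'$ with $\|a'\|_{C^j}\le C\eta$. Since $L'\psi\neq0$, invariance allows us to replace $a'$ by $-L'\big(a'/(i\lambda L'\psi)\big)$. We do this $j$ times. ∎

Below, functions on phase space are needed only near a compact part of the mass shell. We suppress fixed cut-offs in $p$ that equal one there. We also use
$$\{ae^{i\lambda\psi},be^{i\lambda\psi'}\}=e^{i\lambda(\psi+\psi')}\Big[i\lambda\big(a\,d\psi\cdot\partial_pb-b\,d\psi'\cdot\partial_pa\big)+\{a,b\}\Big]. \tag{3}$$

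## 4. The Liouville equation on a fixed background

We first treat a test gas, for which the metric can be perturbed freely.

**Theorem 2.** *There is a residual set of metrics $g\in\mathcal G$ with the following property. If two Liouville fields on an open set have the same current density, or stress-energy tensors with the same trace, then they coincide.*

*Proof.* Let $g$ be a regular point of $X=\mathcal G$. By taking differences and localizing, it suffices to show that $\mathcal N(g)=\{0\}$ for all $(U,N,l)$.

Fix $x_*\in U$, $\mathbf n$ and $s$. Choose $\phi$ with $d\phi(x_*)=k$, and extend $k$ and $\omega$ by $k=d\phi$. In a neighbourhood where $k$ is timelike, choose a compactly supported field $Q(x,p)$ of quadratic forms in $p$ with $Q=\omega_1^2$ at $x_*$. For a large integer $r$ define a metric $g'$ by
$$H_{g'}=H+\Delta,\qquad\Delta=\varepsilon Q\,(e^{i\lambda\phi}+e^{-i\lambda\phi}),\qquad\varepsilon=\lambda^{-r}.$$
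As $\lambda\to\infty$, we have $g'\to g$ in $C^{r-1}$.

Let $\chi$ be supported near $x_*$, and let $a=(\alpha^\mu p_\mu)^l$ with $\alpha^\mu=k_1^\mu$ at $x_*$. Apply Lemma 3(i) to $\chi a$, with $\psi=-\phi$ and $j'=r+1$. Uniformly in $\mu'\in\mathcal N(g')$, condition (1) gives
$$0=\int\chi a\,e^{-i\lambda\phi}\,d\mu'=-\int\{e^{-i\lambda\phi}b,\Delta\}\,d\mu'+o(\varepsilon).$$
The part of the bracket containing $e^{-2i\lambda\phi}$ contributes $o(\varepsilon)$, by Lemma 3(ii) with $j=0$. By (3), the other part contributes $\varepsilon\int\chi R\,d\mu'+o(\varepsilon)$, where
$$R=-k\cdot\partial_p\big(aQ/\omega\big).$$
Thus $[\chi R]_{g'}\to0$ as $\lambda\to\infty$, for each large $r$.

The function $R$ does not depend on $r$. Taking $\lambda=\lambda_r$ sufficiently large, we obtain metrics $g_r\to g$ in $\mathcal G$ with $[\chi R]_{g_r}\to0$. Since $g$ is regular, $[\chi R]_g=0$. At $x_*$ the function $R$ has the form (2) with $b=l+2$, and Lemma 2 completes the proof. ∎

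**Remark.** For such metrics the conservation laws and the inequalities of Theorem 1 do not characterize a collisionless gas. Start from a smooth gas. Add to $J$ a small, nonzero, divergence-free field with compact support in the region occupied by the gas, and keep $T$. All those conditions still hold, but no Liouville field has the new pair as its moments.

## 5. The Einstein-Vlasov system

In this section $d=3$ and $M=[0,1]\times\Sigma$, where $(\Sigma,\gamma)$ is a complete connected Riemannian manifold and $t$ is the first coordinate. The spatial components of $p$ parametrize $P_x^+$, so $f$ is a function on $[0,1]\times T^*\Sigma$. With a fixed cosmological constant $\Lambda$ and $8\pi G_N=1$, the equations are
$$\mathcal E(g,f):=G(g)+\Lambda g-T(g,f)=0,\qquad L_gf=0. \tag{4}$$

Let $\mathcal S$ be the set of smooth solutions for which $g\in\mathcal G$, causal curves have $\gamma$-speed less than one, and $f\ge0$ has compact support. For compact $\Sigma$ the speed condition can be met by rescaling $\gamma$.

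Fix $x_0\in\Sigma$. Let $\varrho(f)$ be the maximum of $|p|_\gamma+\operatorname{dist}_\gamma(x,x_0)$ on $\operatorname{supp}f$, with $\varrho(0)=0$. Convergence in $\mathcal S$ means $C^\infty$ convergence on compact sets together with convergence of $\varrho$. Since $\varrho$ is lower semicontinuous, the triples $(g,f,\varrho(f))$ form a countable intersection of open sets within a closed subset of a Fréchet space. Hence $\mathcal S$ is completely metrizable.

**Theorem 3.** *There is a residual set of solutions $(g,f)\in\mathcal S$ with the following property. Let $\mu\ge0$ be a Liouville field for $g$ on any open subset of $(0,1)\times\Sigma$. If $\mu$ has the same current density as $f$, or a stress-energy tensor with the same trace, then $\mu=f\Omega$ over that set. In particular, $f$ is the only distribution function with $(g,f)\in\mathcal S$.*

**Remark.** Genericity cannot be dropped [6]. Consider a spatially flat Friedmann solution on the torus, with $f$ isotropic and vanishing near zero momentum. Multiply $f$ by one plus a small spherical harmonic of degree three in the direction of the comoving momentum. This preserves the Liouville equation and changes neither $J$ nor $T$.

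The rest of this section proves the theorem. Let $(g,f)$ be a regular point of $X=\mathcal S$, and let $O$ be the open set of events where $f(x,\cdot)\not\equiv0$. The moments of $f$ vanish on the complement of $O$. A nonnegative $\mu$ as in the theorem therefore has no mass there.

Applied to $\mu-f\Omega$, it thus suffices to show that every element of $\mathcal N(g)$ vanishes over $O\cap U$. We may take $N$ so large that $|p|\le N$ on the support of $f$.

### 5.1 Two waves and their interaction

Fix $x_*\in O\cap U$, at time $t_*$, and fix $\mathbf n$. Take $s$ so small that $3\omega_2<\omega_1$ on $P_{x_*}^+\cap\{|p|\le N\}$. Near $x_*$ choose solutions $\phi_j$ of $d\phi_j\cdot d\phi_j=0$ with $d\phi_j(x_*)=k_j$. Extend $k_j=d\phi_j$ and put $\phi=\phi_1+\phi_2$.

In a small neighbourhood of $x_*$ we have $\kappa\ne0$. There we also have, for the momenta considered,
$$L\psi\ne0\quad\text{for }\psi=j_1\phi_1+j_2\phi_2,\quad j_1,j_2\in\mathbb Z,\quad 0<\max(|j_1|,|j_2|)\le3. \tag{5}$$

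A *wave* of phase $\psi$ and order $j$ is a formal series $e^{i\lambda\psi}\sum_{q\le j}\lambda^qa_q$ with smooth coefficients. The pairs $(j_1,j_2)$ are treated as independent labels. By the recursion in Lemma 3(i), $L$ has an inverse on waves with phases as in (5). This inverse lowers the order by one and does not enlarge supports.

We seek a real formal metric
$$\tilde g=g+\varepsilon h^{(1)}+\varepsilon^2h^{(2)} .$$
Here $h^{(1)}$ consists of waves of order zero with phases $\pm\phi_j$, and $h^{(2)}$ consists of waves with phases $\pm2\phi_j$ and $\pm\phi_1\pm\phi_2$.

Expand $H_{\tilde g}=H+\varepsilon H^{(1)}+\varepsilon^2H^{(2)}+\dots$, and define $W=\varepsilon W^{(1)}+\varepsilon^2W^{(2)}$ by
$$LW^{(1)}=H^{(1)},\qquad LW^{(2)}=\big(H^{(2)}+\tfrac12\{H^{(1)},W^{(1)}\}\big)_{\rm osc}. \tag{6}$$
The subscript means that the part of phase zero is omitted. Let $\Phi$ be the time-one map of the Hamiltonian $W$, so that
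$$F\circ\Phi=F+\{F,W\}+\tfrac12\{\{F,W\},W\}+\dots$$
By (6), $H_{\tilde g}\circ\Phi-H$ has no term of order $\varepsilon$, and its term of order $\varepsilon^2$ has phase zero.

Extend $f$ off the mass shell as a homogeneous function of degree zero in $p$. This preserves $Lf=0$. Define $\tilde f=f\circ\Phi^{-1}$ on the mass shell of $\tilde g$. Then
$$L_{\tilde g}\tilde f=\{f,H_{\tilde g}\circ\Phi-H\}\circ\Phi^{-1}. \tag{7}$$

Next, expand
$$\mathcal E(\tilde g,\tilde f)=\varepsilon Ph^{(1)}+\varepsilon^2(Ph^{(2)}+S)+\dots,$$
where $S$ is quadratic in $h^{(1)}$ and has order two. With $\bar h=h-\frac12g\operatorname{tr}h$ and $Z_\nu=\nabla^\mu\bar h_{\mu\nu}$, the linear operator $P$ is
$$(Ph)_{\mu\nu}=-\tfrac12\Box\bar h_{\mu\nu}+\nabla_{(\mu}Z_{\nu)}-\tfrac12g_{\mu\nu}\operatorname{div}Z+(P_0h)_{\mu\nu}.$$
The operator $P_0$ collects the curvature, cosmological and matter terms. By (3) and (6), it neither raises orders nor enlarges supports. Likewise, the matter part of $S$ has order zero.

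The Bianchi identity and the identity $\operatorname{div}T=\int p\,(Lf)\,\pi_x$ of [2] give
$$\operatorname{div}_{\tilde g}\mathcal E(\tilde g,\tilde f)=-\int p\,(L_{\tilde g}\tilde f)\,\pi_x .$$
Together with (7), this shows that $\operatorname{div}Ph=0$ for every wave $h$ with phase as in (5). It also shows that, if $Ph^{(1)}=0$, each component of $S_{\rm osc}$ is divergence-free.

Choose a small ball $B$ about $x_*$ in the slice $t=t_*$, and work for $|t-t_*|\le\delta$ with $\delta$ small. Let $\mathcal T_j$ be the tube swept out from a closed ball inside $B$, centred at $x_*$, by the null geodesics tangent to $k_j$.

**Lemma 4.** *Let $S'$ be a divergence-free wave of order two. The equations $Ph=S'$, $Z=0$ have a solution:*

*(i) of order zero and supported in $\operatorname{supp}S'$, if the phase is $\pm\phi_1\pm\phi_2$;*

*(ii) of order one and supported in $\mathcal T_j$, if the phase is $\pm\phi_j$ or $\pm2\phi_j$ and $S'$ is supported in $\mathcal T_j$.*

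*If $S'=0$ in (ii), the solution can be taken of order zero, with any prescribed leading coefficient at $x_*$ that is trace-free and orthogonal to $k_j$.*

*Proof.* See Appendix A. ∎

At $x_*$ choose a complex covector $\zeta$ orthogonal to $k_1,k_2$, with $\zeta\cdot\zeta=0$ and $\zeta\cdot\zeta^*=1$. Let $h_1,h_2$ solve $Ph=0$, with phases $\phi_1,\phi_2$ and with leading coefficients $\zeta\otimes\zeta$ and $\zeta^*\otimes\zeta^*$ at $x_*$. Set $h^{(1)}=h_1+h_2+\text{c.c.}$ Then solve $Ph^{(2)}=-S_{\rm osc}$ by Lemma 4, choosing conjugate solutions for opposite phases.

### 5.2 Passage to exact solutions

Fix a large integer $r$ and put $\varepsilon=\lambda^{-r}$. Discard all powers below $\lambda^{-2r}$ in $h^{(1)},h^{(2)},W^{(1)}$ and $W^{(2)}$. For large $\lambda$, the objects $\tilde g$, $\Phi$ and $\tilde f\ge0$ are now smooth, and they equal $g$, the identity and $f$ outside the tubes.

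From here on, $c$ denotes a constant that may increase from line to line but is **independent of $r$**. Constants implicit in $O(\cdot)$ may depend on $r$, and limits refer to $\lambda\to\infty$.

Each derivative costs at most a factor $\lambda$. Hence $(\tilde g,\tilde f,\Phi)\to(g,f,\mathrm{id})$ in $C^{r-c}$. Furthermore,
$$\|\mathcal E(\tilde g,\tilde f)\|_{C^r}+\|L_{\tilde g}\tilde f\|_{C^r}+\|H_{\tilde g}\circ\Phi-H\|_{C^r}=O(\varepsilon^2\lambda^c). \tag{8}$$
Indeed, there are three kinds of error:

- The terms of phase zero do not oscillate, so they are $O(\varepsilon^2\lambda^c)$ in $C^r$.
- The truncation errors are $O(\varepsilon\lambda^{c-2r+r})$ in $C^r$.
- The Taylor remainders in $\varepsilon$ are $O(\varepsilon^3\lambda^{c+r})$ in $C^r$.

For the last estimate, rescale the phase space coordinates by $\lambda$. The metric perturbation and the vector field generating $\Phi$ are then $O(\varepsilon\lambda^c)$ together with all their derivatives, and Taylor's theorem applies uniformly.

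Let $\theta(t)\in[0,1]$ be a cut-off supported in $|t-t_*|<\delta$ and equal to one on $I=[t_*-\delta/2,\,t_*+\delta/2]$. Define on all of $M$
$$\hat g=g+\theta\,(\tilde g-g),\qquad\hat f=f+\theta\,(\tilde f-f).$$

We use the matter to repair the constraint equations $\mathcal E^0{}_\nu=0$ at $t=t_*$. Since $x_*\in O$, we can take $B$ so small that $f$ has a positive lower bound on $B\times\operatorname{supp}\vartheta$, for some bump function $\vartheta(p)\ge0$. Let $w=\vartheta(p)\,q^\nu(x)\,p_\nu$, with $p$ on the mass shell of $\hat g$. Adding $w$ to $\hat f$ changes $T^0{}_\mu$ by
$$|\det\hat g|^{-1/2}\,q^\nu\int\vartheta\,p_\mu p_\nu\,d^3p .$$
The matrix of integrals is positive definite. Hence there is a unique $q$, supported in $B$, for which the constraints hold. By (8), $\|w\|_{C^{r-c}}=O(\varepsilon^2\lambda^c)$, and so $\hat f+w\ge0$ for large $\lambda$.

**Lemma 5.** *Let $j\ge2$. Suppose that $\hat g-g$, $\hat f-f$ and $w$ are smooth, supported in fixed compact sets, and sufficiently small in $C^{j+6}$. Suppose that at $t=t_*$ the pair $(\hat g,\hat f+w)$ satisfies the constraints and $\hat f+w\ge0$. Then there is a solution $(g',f')\in\mathcal S$ with these Cauchy data, such that on every slab $I'\times\Sigma$ with $t_*\in I'$*
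$$\|g'-\hat g\|_{C^j}+\|f'-\hat f\|_{C^j}\le C\Big(\|w\|_{C^{j+4}}+\|\mathcal E(\hat g,\hat f)\|_{C^{j+4}}+\|L_{\hat g}\hat f\|_{C^{j+4}}\Big).$$

*Proof.* See Appendix B. ∎

Applying the estimate first with $I'=[0,1]$ and then with $I'=I$, we obtain
$$(g',f')\to(g,f)\ \text{in }C^{r-c}(M),\qquad\|g'-\tilde g\|_{C^{r-c}(I\times\Sigma)}=O(\varepsilon^2\lambda^c). \tag{9}$$
At $t=t_*$ the support of $f'$ lies within distance $o(1)$ of that of $f$, and the geodesic flows converge. Together with lower semicontinuity, this gives $\varrho(f')\to\varrho(f)$.

### 5.3 The response of a Liouville field

Let $\chi$ be supported in a small neighbourhood of $x_*$ inside $U\cap(I\times\Sigma)$. Put
$$A=\chi\,a\,e^{-i\lambda\phi},\qquad a=(k_1\cdot p)^l .$$
For $\mu'\in\mathcal N(g')$, let $\mu''$ be its image under $\Phi^{-1}$. Since $\Phi$ is canonical, $\mu''$ is invariant under $H_{g'}\circ\Phi=H+\Delta$. By (8) and (9), $\|\Delta\|_{C^{r-c}}=O(\varepsilon^2\lambda^c)$. Condition (1) gives $\int A\circ\Phi\,d\mu''=0$.

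Expand $A\circ\Phi$ to second order in $\varepsilon$. The remainder is $O(\varepsilon^3\lambda^c)$. The other terms are finitely many fixed amplitudes, multiplied by bounded constants and by exponentials $e^{i\lambda\psi}$ with $\psi$ zero or as in (5). By Lemma 3(ii), each term of nonzero phase contributes
$$O(\lambda^{-3r}+\varepsilon^2\lambda^{c-r})=o(\varepsilon^2),$$
provided $r$ is large.

Phase zero occurs only in $\varepsilon^2\big(\{A,W^{(2)}\}+\frac12\{\{A,W^{(1)}\},W^{(1)}\}\big)$. By (3), that part has the form $\varepsilon^2(\chi R+O(1/\lambda))$, with $R$ independent of $\chi$ and $r$. Since $\Phi\to\mathrm{id}$, we conclude that $[\chi R]_{g'}\to0$.

As before, choosing $\lambda=\lambda_r$ large gives a sequence converging to $(g,f)$ in $\mathcal S$. Regularity then yields
$$[\chi R]_g=0. \tag{10}$$

It remains to compute $R$ at $x_*$. The double bracket has only $\omega_1$ and $\omega_2$ in its denominators, so it is inessential. Let $Y$ be the leading coefficient of the phase-$\phi$ part of $LW^{(2)}$. By (3),
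$$R=-k\cdot\partial_p\big(aY/\omega\big)+\text{inessential}. \tag{11}$$

To find $Y$ we need the leading coefficient $h_{12}$ of the phase-$\phi$ part of $h^{(2)}$. Terms of order $\lambda^2$ in $Ph^{(2)}+S$ arise only when both derivatives in the Einstein tensor fall on exponentials. Thus $h_{12}$ solves the second-order vacuum equation for two plane waves on the Minkowski space $T_{x_*}M$.

Split this space into the plane of $k_1,k_2$ and its orthogonal complement, with metrics $g_\parallel$ and $g_\perp$. Then
$$g_\parallel=\frac{k_1\otimes k_2+k_2\otimes k_1}{\kappa},\qquad g_\perp=\zeta\otimes\zeta^*+\zeta^*\otimes\zeta .$$
Consider the metric $e^\Xi g_\parallel+\exp\beta$, where $\beta$ is a trace-free symmetric tensor on the transverse plane, and $\Xi,\beta$ depend only on the longitudinal coordinates $x^A$. Its mixed Ricci components vanish. The others are
$$\mathrm{Ric}_{AB}=-\tfrac12(g_\parallel)_{AB}\,\Box\Xi-\tfrac14\operatorname{tr}(\partial_A\beta\,\partial_B\beta)+O(\beta^3),$$
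$$\mathrm{Ric}^a{}_b=-\tfrac12e^{-\Xi}\,\partial^A\big(e^{-\beta}\partial_Ae^\beta\big)^a{}_b .$$
With linear phases, take
$$\beta=\varepsilon\big(\zeta\otimes\zeta\,e^{i\lambda\phi_1}+\zeta^*\otimes\zeta^*\,e^{i\lambda\phi_2}\big),\qquad\Xi=-\tfrac14\varepsilon^2e^{i\lambda\phi}.$$
The transverse components vanish through second order, because $\Box\beta=0$ and $\partial^A[\beta,\partial_A\beta]=[\beta,\Box\beta]$. The two contributions of phase $\phi$ to $\mathrm{Ric}_{AB}$ have amplitudes $\mp\frac14\varepsilon^2\lambda^2\kappa\,g_\parallel$, and they cancel. Hence $h_\circ=\frac12g_\perp-\frac14g_\parallel$ is a solution.

Since $k\cdot k=2\kappa\ne0$, the solution satisfying the gauge condition $k^\mu\bar h_{\mu\nu}=0$ is unique. It is
$$h_{12}=h_\circ+k\otimes\xi+\xi\otimes k,\qquad\xi_\nu=-\frac{k^\mu(\bar h_\circ)_{\mu\nu}}{2\kappa}.$$
Note that $\xi$ is a Laurent polynomial in $s$.

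Inverting the metric, the phase-$\phi$ part of $H^{(2)}$ has leading coefficient
$$\tfrac14p_\perp^2+\tfrac18p_\parallel^2-\omega\,\xi\cdot p .$$
The parts of $H^{(1)}$ with phases $\phi_1$ and $\phi_2$ have leading coefficients $-\frac12(\zeta\cdot p)^2$ and $-\frac12(\zeta^*\cdot p)^2$. Their product is $p_\perp^4/16$, and both are annihilated by $k_j\cdot\partial_p$. Equations (3) and (6) therefore give
$$Y=\tfrac14p_\perp^2+\tfrac18p_\parallel^2-\frac{\kappa\,p_\perp^4}{32}\Big(\frac1{\omega_1^2}+\frac1{\omega_2^2}\Big)-\omega\,\xi\cdot p .$$

Write $\equiv$ for equality modulo $\omega$ times an inessential function. Then $\omega_2^{-2}\equiv\omega_1^{-2}$ and $p_\parallel^2=2\omega_1\omega_2/\kappa\equiv-2\omega_1^2/\kappa$. Consequently,
$$Y\equiv-\frac{\kappa}{16\,\omega_1^2}\big(p_\perp^4+2p_\perp^2p_\parallel^2+p_\parallel^4\big)=-\frac{\kappa\,(p\cdot p)^2}{16\,\omega_1^2}.$$
Insert this into (11). When the derivative falls on $(p\cdot p)^2$ it produces a factor $\omega$, and hence an inessential term. On the mass shell we obtain
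$$R=\frac{\kappa\,m^4}{16}\;k\cdot\partial_p\Big(\frac{\omega_1^{\,l-2}}{\omega}\Big)+\text{inessential}.$$
This has the form (2) with $b=l-2$. By (10) and Lemma 2, every element of $\mathcal N(g)$ vanishes over $O\cap U$. This proves Theorem 3. ∎

**Remark.** The choice of polarizations was suggested by the known fact that the helicity-reversing gravitational Compton amplitude of a scalar particle is proportional to $m^4$ [17]. The same factor appears in $R$.

## 6. Conclusions

We have determined exactly which values of $J$ and $T$ a massive gas can have at an event. We have also shown that, as fields, these moments are generically much more rigid than their conservation laws suggest: $J$, or a single scalar formed from $T$, fixes the entire distribution function. For a generic Einstein-Vlasov solution, the geometry of any open region therefore identifies every momentum distribution inside it. Solutions whose metric admits several kinetic sources form a meagre set.

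The uniqueness theorems have limits. Genericity is meant in the sense of Baire, and the proofs give neither a stability estimate nor a test for a given metric. They assume neutral particles with locally bounded momenta, and Theorem 3 is restricted to four spacetime dimensions.

## Appendix A: Proof of Lemma 4

Let $\psi$ be the phase. We first solve the reduced equation $-\frac12\Box\bar h+P_0h=S'$ order by order, using
$$\Box(e^{i\lambda\psi}a)=e^{i\lambda\psi}\big(-\lambda^2(d\psi\cdot d\psi)\,a+i\lambda\,\mathcal Da+\Box a\big),\qquad\mathcal D=2\nabla_{\nabla\psi}+\Box\psi .$$

In case (i) we have $d\psi\cdot d\psi\neq0$. Each coefficient of $h$ is then determined algebraically by the previous ones.

In case (ii), the coefficient $\bar h_q$ of $\lambda^q$ satisfies an equation $\mathcal D\bar h_q=$ known terms. This is an ordinary differential equation along the null geodesics, with free data at $t=t_*$. The coefficient of $\lambda^{q+1}$ in $Z$ is
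$$i\,\nabla^\mu\psi\,(\bar h_q)_{\mu\nu}+\nabla^\mu(\bar h_{q+1})_{\mu\nu}.$$
Contraction with $\nabla\psi\ne0$ maps symmetric tensors onto covectors. We can therefore choose the data for $\bar h_q$, supported in the base of the tube, so that this coefficient vanishes at $t=t_*$. If $S'=0$, we start at $q=0$ with a section of the kernel of this contraction that extends the prescribed value at $x_*$. The claims about supports follow by induction.

In both cases $Ph-S'=\nabla_{(\mu}Z_{\nu)}-\frac12g_{\mu\nu}\operatorname{div}Z$. The left-hand side is divergence-free, so
$$\Box Z_\nu+\mathrm{Ric}_\nu{}^\mu Z_\mu=0 .$$
Suppose $Z$ had a highest nonzero coefficient $z$. In case (i) it would satisfy $(d\psi\cdot d\psi)z=0$. In case (ii) it would satisfy $\mathcal Dz=0$ with zero data. Both are impossible, so $Z=0$ and $Ph=S'$. ∎

## Appendix B: Proof of Lemma 5

We use the standard Cauchy theory of the Einstein-Vlasov system in wave gauge [18, 19]. Smooth data with compact momentum support have a unique smooth local solution of the reduced equations, with finite speed of propagation. This solution continues as long as the metric stays uniformly hyperbolic, the momenta stay bounded, and the Sobolev norms used below stay bounded.

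Take $\hat g$ as the reference metric. Let $V^\mu=g'^{\alpha\beta}(\Gamma'^\mu_{\alpha\beta}-\hat\Gamma^\mu_{\alpha\beta})$, and solve
$$\mathrm{Ric}(g')_{\mu\nu}-\nabla'_{(\mu}V_{\nu)}=\Lambda g'_{\mu\nu}+T'_{\mu\nu}-\tfrac12g'_{\mu\nu}\operatorname{tr}T',\qquad L_{g'}f'=0,$$
with $g'=\hat g$, $\partial_tg'=\partial_t\hat g$ and $f'=\hat f+w$ at $t=t_*$.

Initially $V=0$, and the constraints give $\partial_tV=0$. By the Bianchi identity, $V$ satisfies a homogeneous wave equation. Hence $V$ vanishes and $(g',f')$ solves (4).

Since $V=0$ for $g'=\hat g$, the pair $(\hat g,\hat f)$ solves the reduced system up to its residuals in (4). The differences $u=g'-\hat g$ and $v=f'-\hat f$ therefore satisfy
$$g'^{\alpha\beta}\partial_\alpha\partial_\beta u=\mathcal F(u,\partial u,v)+2\,\overline{\mathcal E(\hat g,\hat f)},\qquad L_{g'}v=-(L_{g'}-L_{\hat g})\hat f-L_{\hat g}\hat f .$$
Here the bar denotes trace reversal with respect to $\hat g$. The term $\mathcal F$ is smooth, vanishes when its arguments do, and contains $v$ only through momentum integrals. The operator $L_{g'}-L_{\hat g}$ involves only $u$ and $\partial u$. The coefficients involve at most two derivatives of $\hat g$ and one of $\hat f$.

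Put $\sigma=j+4$ and
$$E(t)=\|u\|_{H^{\sigma+1}}+\|\partial_tu\|_{H^\sigma}+\|v\|_{H^\sigma}.$$
As long as $E$ is small, finite propagation speed and the geodesic equation confine the supports of $u$ and $v$ to fixed compact sets. The energy estimates for wave and transport equations, with Moser's product estimates, give
$$E(t)\le C\,\|w\|_{H^\sigma}+C\,\Big|\int_{t_*}^t\big(E+\|\mathcal E(\hat g,\hat f)\|_{H^\sigma}+\|L_{\hat g}\hat f\|_{H^\sigma}\big)\,dt'\Big| .$$
The constant is uniform, because $(\hat g,\hat f)$ is bounded in $C^{j+6}$.

The residuals are small, since $(g,f)$ is a solution and $(\hat g,\hat f)$ is close to it. By Grönwall's inequality $E$ stays small, so the solution exists on all of $[0,1]\times\Sigma$. The same inequality on $I'$, Sobolev embedding in six dimensions, and the equations for the time derivatives yield the stated estimate.

Finally, $f'\geq0$ has compact support because it is constant along geodesics. The conditions on $dt$ and on the speed of causal curves persist, because $g'-g$ is small and compactly supported. Thus $(g',f')\in\mathcal S$. ∎
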